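\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On $\beta$-Plurality Points, Majority Balls, and Quickselect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a multiset of $n$ voters in $\R^d$. A proposal $p$ is a \emph{$\beta$-plurality point} if it loses no vote against another proposal once the voters' distances to $p$ are multiplied by $\beta$. We give short, self-contained proofs of the following results of Aronov, de Berg, Gudmundsson, and Horton.
\begin{itemize}
\item The threshold $\beta_d^*$ up to which such a point always exists satisfies $\beta_2^*=\sqrt3/2$, and $1/\sqrt d\le\beta_d^*\le\sqrt3/2$ for $d\ge3$.
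\item A point attaining $\sqrt3/2$ in the plane can be found deterministically in $O(n\log n)$ time, and a point attaining $1/\sqrt d$ in $\R^d$ in $O(n)$ time.
\end{itemize}
The bounds come from circumscribing a cube or a hexagon about a ball. The planar algorithm is a variant of quickselect and needs no cuttings. The same approach gives their approximation theorem, with a running time that is linear instead of quadratic in $n$, and the stronger bound $\beta_d^*\ge\sqrt{(d+1)/(2d)}$.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
In the spatial model of voting~\cite{Black,Downs}, voters and proposals are points of $\R^d$, and each voter supports the nearer of two proposals. On the line, no proposal defeats a median voter. In higher dimensions an undefeated proposal exists only under strong symmetry conditions~\cite{Plott}. Aronov, de Berg, Gudmundsson, and Horton~\cite{ABGH} therefore asked how large an advantage a proposal needs in order to survive every challenge.

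\paragraph{$\beta$-Plurality points: definitions and earlier work.}
Fix $d\ge2$, a multiset $V$ of $n\ge1$ voters in $\R^d$, and $0<\beta\le1$. Against a competitor $q$, the point $p$ \emph{wins} a voter $v$ if $\beta|pv|<|qv|$, and \emph{loses} $v$ if $\beta|pv|>|qv|$. It is a \emph{$\beta$-plurality point} if, against every $q\in\R^d$, it wins at least as many voters as it loses. This property is preserved when $\beta$ decreases. With $\sup\emptyset=0$, put
\begin{align*}
\beta(p,V)&:=\sup\{\beta: p\text{ is a $\beta$-plurality point for }V\},\qquad \beta(V):=\sup_p\beta(p,V),\\
\beta_d^*&:=\sup\{\beta:\text{every finite multiset in $\R^d$ has a $\beta$-plurality point}\}.
\end{align*}

The main theorem of~\cite{ABGH}, restated as Theorem~\ref{thm:main} below, determines $\beta_2^*$, bounds $\beta_d^*$, and computes points attaining the lower bounds. The planar point is the intersection of three concurrent halving lines at angles $\pi/3$. For even $n$, Dumitrescu, Pach, and T\'oth~\cite{DPT} had shown that such lines exist and can be found in $O(n^{4/3}\log^{1+\eps}n)$ time. Most of the proof in~\cite{ABGH} goes into reducing this time to $O(n\log n)$. It maintains three trapezoids around the median level of the dual arrangement, subdivides them with cuttings~\cite{Chazelle}, and traces the level through the subdivisions.

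Filtser and Filtser~\cite{FF} later proved $\beta_d^*\ge0.557$ for all $d$. Kellerhals and Peters~\cite{KP} related the problem to proportional clustering, and Cookson, Deltl, and Oh~\cite{CDO} showed that the threshold for general metric spaces is $1/2$. These arguments do not reach the planar constant, and we know of no earlier simplification of the planar algorithm.

\paragraph{Results.}
Section~\ref{sec:bounds} contains a complete proof of the main theorem. The extremal voter set and the two winning points are those of~\cite{ABGH}, but the proof differs in two ways.

First, all three estimates are read off from one criterion involving balls that contain a majority. The criterion is due to Filtser and Filtser~\cite{FF}, and we include its short proof. It replaces the ellipse argument, the reduction between dimensions, and the trigonometric case analysis of~\cite{ABGH}.

Second, we express concurrency as the vanishing of a sum of three medians, and find a zero by running quickselect~\cite{Hoare} over a shrinking parameter interval. Resolving comparisons by binary search on the parameter is Megiddo's idea~\cite{Meg83}, and pruning of this kind is familiar from ham-sandwich algorithms~\cite{Meg85,LMS}. What makes the cuttings unnecessary is a single pivot that is good for \emph{all} parameter values. It is an approximate centerpoint, obtained by the planar case of the lifting argument of Mulzer and Werner~\cite{MW}.

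The remaining sections are not needed for the main theorem. Section~\ref{sec:approx} reproves the approximation theorem of~\cite{ABGH} with a better running time, and Section~\ref{sec:remarks} improves the lower bound for $d\ge3$.

\paragraph{Notation.}
We write $B(o,r)$ for the \emph{closed} ball with center $o$ and radius $r\ge0$. It is a \emph{majority ball} if it contains more than $n/2$ voters. A hyperplane is \emph{balanced} if each of its open sides contains at most $n/2$ voters. A \emph{linear function} is a function $t\mapsto at+b$. Algorithms are deterministic and run on a real RAM, with $d$ constant. We use only sorting and the fact that the $k$th smallest of $N$ numbers can be found in $O(N)$ time~\cite{BFPRT}.

\section{Bounds on $\beta_d^*$}\label{sec:bounds}

We start with the criterion.

\begin{lemma}[cf.~\cite{FF}]\label{lem:balls}
Let $0<\gamma\le1$. Then $\beta(p,V)\ge\gamma$ if and only if $\gamma|po|\le r$ for every majority ball $B(o,r)$.
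\end{lemma}
\begin{proof}
Place $p$ at the origin. For $0<\beta<1$, write the competitor as $q=(1-\beta^2)o$. Expanding both sides shows that
\[
|qv|^2-\beta^2|pv|^2=(1-\beta^2)\bigl(|ov|^2-\beta^2|po|^2\bigr).
\]
Thus $p$ wins the voters outside $B(o,\beta|po|)$ and loses those in its interior.

Suppose the condition holds and $\beta<\gamma$. If $o=p$, then $p$ loses no voter. Otherwise $B(o,\beta|po|)$ is too small to be a majority ball, so $p$ wins at least $n/2$ voters. Hence $\beta(p,V)\ge\gamma$.

Conversely, if a majority ball has $r<\gamma|po|$, choose $\beta<\gamma$ with $r<\beta|po|$. Then $p$ loses every voter in that ball, so $\beta(p,V)\le\beta<\gamma$.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $d\ge2$ we have $\beta_d^*\le\sqrt3/2$.
\end{lemma}
\begin{proof}
Take an equilateral triangle $o_1o_2o_3$ in $\R^d$ with side length $2$, centered at the origin, and let $V$ consist of the midpoints of its sides. Each $B(o_i,1)$ is a majority ball. Every $p\in\R^d$ satisfies $\sum_i|po_i|^2=3|p|^2+4$, so $|po_i|\ge2/\sqrt3$ for some $i$. By Lemma~\ref{lem:balls}, $\beta(p,V)\le\sqrt3/2$.
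\end{proof}

For the lower bounds, note that a majority ball cannot lie in an open side of a balanced hyperplane. In other words:

\begin{observation}\label{obs:slab}
If $p$ lies on a balanced hyperplane with unit normal $u$, then $|\ip{p-o}{u}|\le r$ for every majority ball $B(o,r)$.
\end{observation}

\begin{lemma}\label{lem:cube}
A coordinatewise median $p$ of $V$ satisfies $\beta(p,V)\ge1/\sqrt d$, and it can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
The $d$ axis-orthogonal hyperplanes through $p$ are balanced. So $p$ lies in the axis-parallel cube circumscribed about any majority ball $B(o,r)$, and $|po|\le\sqrt d\,r$. Now apply Lemma~\ref{lem:balls}. Computing $p$ takes $d$ selections.
\end{proof}

\paragraph{The tight bound in the plane.}
For $d=2$ we replace the square by a regular hexagon. Let $V'=V$ if $n$ is odd, and let $V'$ be $V$ with one voter removed if $n$ is even. For $u\in\R^2$, let $m(u)$ be the median of the numbers $\ip vu$ with $v\in V'$. For $u\ne0$, each open side of the line $\ip xu=m(u)$ contains at most $(|V'|-1)/2$ voters of $V'$, so this line is balanced for $V$. Let $R$ be the rotation by $2\pi/3$, and define
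\[
F(u):=m(u)+m(Ru)+m(R^2u).
\]

\begin{lemma}\label{lem:hexagon}
If $u\ne0$ and $F(u)=0$, then the three lines $\ip{x}{R^iu}=m(R^iu)$, $i=0,1,2$, have a common point $p$, and $\beta(p,V)\ge\sqrt3/2$.
\end{lemma}
\begin{proof}
Since $u+Ru+R^2u=0$ and $F(u)=0$, the three equations sum to zero. So the intersection $p$ of the first two lines lies on the third. Let $B(o,r)$ be a majority ball. If $p\neq o$, then $p-o$ makes an angle of at most $\pi/6$ with one of the six vectors $\pm R^iu$. Observation~\ref{obs:slab} gives $|po|\cos(\pi/6)\le r$, and Lemma~\ref{lem:balls} applies.
\end{proof}

The function $F$ is continuous and satisfies $F(-u)=-F(u)$. We can therefore choose $a\in\{\pm(1,0)\}$ and $b\in\{\pm(0,1)\}$ with $F(a)\le0\le F(b)$, in $O(n)$ time. The segment $ab$ avoids the origin, and the function
\begin{equation}\label{eq:f}
f(t):=F\bigl((1-t)a+tb\bigr)
\end{equation}
has a zero in $[0,1]$ by the intermediate value theorem. It remains to compute such a zero. Note that $f$ is a sum of three medians, each taken over $|V'|$ linear functions of $t$. The next lemma provides the pivot for the search.

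\begin{lemma}\label{lem:pivot}
Given a multiset $L$ of $s$ linear functions, one can find in $O(s\log s)$ time a linear function $g$ such that, at every $t$, at least $s/4$ members of $L$ are at most $g(t)$ and at least $s/4$ are at least $g(t)$.
\end{lemma}
\begin{proof}
Sort $L$ by slope as $\ell_1,\dots,\ell_s$, and let $\sigma$ be the slope of $\ell_{\lceil s/2\rceil}$. For each $j\le\lceil s/2\rceil$, some convex combination $h_j$ of $\ell_j$ and $\ell_{s+1-j}$ has slope $\sigma$. The functions $h_j$ differ by constants; let $g$ be a median one. At least $s/4$ indices $j$ satisfy $h_j\le g$. For each of them and each $t$, one of $\ell_j(t)$ and $\ell_{s+1-j}(t)$ is at most $g(t)$, and different indices involve different members of $L$. The other inequality is symmetric.
\end{proof}

\begin{lemma}\label{lem:search}
A zero of $f$ in $[0,1]$ can be computed in $O(n\log n)$ time.
\end{lemma}
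\begin{proof}
We maintain an interval $[x,y]$ with $x<y$ and $f(x)\le0\le f(y)$, together with multisets $L_1,L_2,L_3$ of linear functions and ranks $k_1,k_2,k_3$ such that
\[
f(t)=\sum_{i=1}^3\bigl(\text{the $k_i$th smallest value at $t$ of the members of $L_i$}\bigr)\qquad\text{for all }t\in[x,y].
\]
Initially $[x,y]=[0,1]$, and the three terms are the medians in~\eqref{eq:f}. With $N:=|L_1|+|L_2|+|L_3|$, we can evaluate $f$ at any point of $[x,y]$ in $O(N)$ time.

While $N>3$, let $L$ be the largest of the three multisets, $s\ge2$ its size, $k$ its rank, and $g$ its pivot from Lemma~\ref{lem:pivot}. Perform the following two steps.
\begin{enumerate}
\item \emph{Shrink the interval.} Sort $x$, $y$, and the at most $s$ points of $(x,y)$ at which a member of $L$ different from $g$ meets $g$. Run a binary search on this list, keeping $f\le0$ at the left end and $f\ge0$ at the right end. It stops at two consecutive points, which become the new $x$ and $y$.

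\item \emph{Partition.} Each member of $L$ is now below $g$, equal to $g$, or above $g$ throughout $(x,y)$. Split $L$ accordingly into $L^<$, $L^=$, and $L^>$ by comparing values at the midpoint. If $k\le|L^<|$, replace $L$ by $L^<$. If $k>|L^<|+|L^=|$, replace $L$ by $L^>$ and subtract $|L^<|+|L^=|$ from $k$. Otherwise replace $L$ by $\{g\}$ and set $k=1$.
\end{enumerate}
Step~2 leaves the selected value unchanged on $(x,y)$, and by continuity on $[x,y]$. So the invariant is preserved.

Lemma~\ref{lem:pivot}, applied at the midpoint, gives $|L^<|,|L^>|\le3s/4$, and also $1\le3s/4$. Hence a round decreases $N$ by at least $s/4\ge N/12$. A round takes $O(N\log N)$ time and $N\le3n$ initially, so all rounds together take $O(n\log n)$ time. When $N=3$, the function $f$ is linear on $[x,y]$ and we solve for a zero directly.
\end{proof}

Lemmas~\ref{lem:upper}, \ref{lem:cube}, \ref{lem:hexagon}, and~\ref{lem:search} together prove the main theorem.

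\begin{theorem}[Aronov, de Berg, Gudmundsson, and Horton~\cite{ABGH}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] $\beta_2^*=\sqrt3/2$. Given a multiset $V$ of $n$ voters in $\R^2$, a point $p$ with $\beta(p,V)\ge\sqrt3/2$ can be computed in $O(n\log n)$ time.
\item[(ii)] $1/\sqrt d\le\beta_d^*\le\sqrt3/2$ for $d\ge3$. Given a multiset $V$ of $n$ voters in $\R^d$, where $d\ge2$, a point $p$ with $\beta(p,V)\ge1/\sqrt d$ can be computed in $O(n)$ time.
\end{enumerate}
\end{theorem}

\section{Finding a point that nearly maximizes $\beta(p,V)$}\label{sec:approx}

Let $0<\eps\le1/2$. Using exponential grids around all voters and approximate range counting, Aronov et al.~\cite{ABGH} compute a $((1-\eps)\beta(V))$-plurality point in time
\[
O\Bigl(\frac{n^2}{\eps^{3d-2}}\log\frac{n}{\eps^{d-1}}\log^2\frac1\eps\Bigr),
\]
and they ask whether subquadratic time is possible. We show that grids around a single point suffice.

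Let $r(o)$ be the smallest radius of a majority ball centered at $o$. The function $r$ is $1$-Lipschitz and can be evaluated in $O(n)$ time. Move a coordinatewise median of $V$ to the origin. If $r(0)=0$, then every majority ball contains the origin, so $\beta(0,V)=1$ and we are done. Otherwise, scale so that $r(0)=1$, and put $K:=2\sqrt d$.

The proof of Lemma~\ref{lem:cube} gives $|o|\le\sqrt d\,r(o)$, and hence $1\le r(o)+|o|\le Kr(o)$. Moreover, any two majority balls share a voter. Thus
\begin{equation}\label{eq:r}
\max(1,|o|)\le Kr(o)\qquad\text{and}\qquad|o|\le r(o)+1.
\end{equation}
Define $\lambda(p):=\sup_o|po|/r(o)$. Letting $|o|\to\infty$ shows that $\lambda(p)\ge1$, so Lemma~\ref{lem:balls} gives $\beta(p,V)=1/\lambda(p)$. We have $\lambda(0)\le\sqrt d$, and $\lambda$ is $K$-Lipschitz by~\eqref{eq:r}. Taking $o=0$ shows that $\lambda(p)\ge|p|$. Therefore $\lambda$ attains its minimum $1/\beta(V)$ at a point $p^*$ with $|p^*|\le\sqrt d$.

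\paragraph{Evaluating a candidate.}
Let $\delta:=\eps/(3K)$. For each $j=0,\dots,\lceil\log_2(1/\delta)\rceil$, cover the cube $[-2^j,2^j]^d$ by a grid with cells of diameter $\delta2^{j-1}$. Let $Q$ consist of the origin and all vertices of these grids, so that $|Q|=O(\eps^{-d}\log(1/\eps))$. Put
\[
\lambda_Q(p):=\max\Bigl(1,\ \max_{o\in Q}\frac{|po|}{r(o)}\Bigr).
\]

\begin{lemma}\label{lem:net}
Every $p\in\R^d$ satisfies $\lambda_Q(p)\le\lambda(p)\le(1+2K\delta)\lambda_Q(p)$.
\end{lemma}
\begin{proof}
The first inequality is clear. For the second, fix $o\in\R^d$. If $|o|\le1/\delta$, the first grid with $2^j\ge|o|$ has a vertex $o'$ with $|oo'|\le\delta\max(1,|o|)\le K\delta r(o)$. Then
\[
|po|\le\lambda_Q(p)\,r(o')+|oo'|\le\lambda_Q(p)\bigl(r(o)+2|oo'|\bigr)\le(1+2K\delta)\lambda_Q(p)\,r(o).
\]
If $|o|>1/\delta$, then $1<K\delta r(o)$ by~\eqref{eq:r}. Also $|p|\le\lambda_Q(p)$, because $0\in Q$. So
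\[
|po|\le|p|+r(o)+1\le\lambda_Q(p)\bigl(r(o)+2\bigr)\le(1+2K\delta)\lambda_Q(p)\,r(o).\qedhere
\]
\end{proof}

\paragraph{The algorithm.}
Compute $r(o)$ for every $o\in Q$. Let $P$ be the set of the $O(\eps^{-d})$ vertices of a grid that covers $[-\sqrt d,\sqrt d\,]^d$ with cells of diameter $\delta$. Return a point $p\in P$ minimizing $\lambda_Q$. This takes $O((n+|P|)\,|Q|)$ time.

Some $p'\in P$ lies within distance $\delta$ of $p^*$, so $\lambda(p')\le\lambda(p^*)+K\delta\le(1+K\delta)\lambda(p^*)$. By Lemma~\ref{lem:net} and the choice of $p$,
\[
\lambda(p)\le(1+2K\delta)\lambda_Q(p')\le\Bigl(1+\frac{2\eps}3\Bigr)\Bigl(1+\frac\eps3\Bigr)\lambda(p^*)<\frac{\lambda(p^*)}{1-\eps}.
\]
Hence $\beta(p,V)>(1-\eps)\beta(V)$, which proves the following theorem. Since $2d\le3d-2$, it contains the bound of~\cite{ABGH}.

\begin{theorem}
For a multiset $V$ of $n$ voters in $\R^d$ and $0<\eps\le1/2$, a $((1-\eps)\beta(V))$-plurality point can be computed in $O\bigl((n+\eps^{-d})\,\eps^{-d}\log(1/\eps)\bigr)$ time.
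\end{theorem}

\section{Concluding Remarks}\label{sec:remarks}

Lemma~\ref{lem:balls} asks how much the majority balls must be enlarged before they have a common point. These balls intersect pairwise, so this is a question about the classical \emph{expansion constant} of Euclidean space; see Gr\"unbaum~\cite{Grunbaum}. The standard argument for Jung's theorem then proves both lower bounds on $\beta_d^*$ at once, though without the running times. For $d\ge3$ it improves on both $1/\sqrt d$ and $0.557$.

\begin{proposition}
For all $d\ge2$ we have $\beta_d^*\ge\gamma:=\sqrt{(d+1)/(2d)}>1/\sqrt2$.
\end{proposition}
\begin{proof}
We need a point lying in $B(o,r/\gamma)$ for every majority ball $B(o,r)$. If some majority ball has radius zero, its center will do. Otherwise we use Helly's theorem: compact convex sets in $\R^d$ have a common point if every $d+1$ of them do. So consider $d+1$ majority balls $B(o_i,r_i)$, and let $p$ minimize $\mu:=\max_i|po_i|/r_i$. We must show that $\gamma\mu\le1$, and we may assume that $\mu>0$.

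For each index $i$ attaining the maximum, let $u_i$ be the unit vector from $p$ towards $o_i$. The origin lies in the convex hull of these vectors, since otherwise a small move of $p$ would decrease $\mu$. Write $\sum_iw_iu_i=0$ as a convex combination in which, say, $w_1$ is largest. Taking the inner product with $u_1$ shows that $\ip{u_1}{u_j}\le-1/d$ for some $j$. The two corresponding balls intersect, so
\[
(r_1+r_j)^2\ge|o_1o_j|^2\ge\mu^2\Bigl(r_1^2+r_j^2+\frac2d\,r_1r_j\Bigr)
=\mu^2\Bigl(\gamma^2(r_1+r_j)^2+\frac{d-1}{2d}(r_1-r_j)^2\Bigr).
\]
Hence $\gamma\mu\le1$.
\end{proof}

This argument uses only that two majorities overlap. We do not know whether the full majority condition forces $\beta_d^*=\sqrt3/2$ for $d\ge3$.

\end{document}
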